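\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ra}{\rightarrow}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\cY}{{\mathcal{Y}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline M}
\newcommand{\pf}{\noindent{\em proof:} }

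\title{Moduli spaces of weighted pointed stable curves,\\
built up from small weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One can reach a compactification of a moduli space by contracting a
larger one or by blowing up a smaller one. The second direction is
much the easier, because a blow-up inherits properness and projectivity
from the space below it. We apply this remark to the spaces
$\ocM_{g,\cA}$ of weighted pointed stable curves. It gives a short proof
of Hassett's existence theorem (\cite{Has}, Theorem 2.1), over $\bZ$ and
for all genera and weights.

Hassett works downward from weight one. He proves vanishing and very
ampleness theorems on nodal curves, uses them to contract components in
families, and runs a log minimal model program to verify the valuative
criterion. Projectivity is a separate argument, resting on Koll\'ar's
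semipositivity theorem and a variant of his ampleness lemma \cite{Ko}.
Later work offers substitutes for parts of this. Smyth \cite{Sm} obtains
properness for a wider class of compactifications, again by contracting
stable limits. Swinarski \cite{Sw} and Li and Wang \cite{LW} approach the
coarse spaces through asymptotic stability of embedded pointed curves.
Fedorchuk \cite{Fe} starts from the proper stack over a field and finds
ample divisors by intersection theory, using a known ample divisor on
$\oM_{g,n}$.

We start instead from the smallest weights. There the moduli stack is an
iterated universal curve over $\ocM_g$ or $\ocM_{1,1}$, or in genus zero a
quotient of an open subset of $(\bP^1)^n$ (see \S\ref{subsect:small}).
As the weights grow along a general ray, the sets of points that may collide
are lost one at a time, and each loss is one blow-up
(see \S\ref{subsect:wall}). At each step we write down a family of curves
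on two charts. Zariski's main theorem then identifies its base with the
moduli stack, after a comparison of geometric points alone.
This identification does not require knowing that the moduli stack is
separated, quasi-compact, or Deligne--Mumford
(see \S\ref{subsect:recognize}). Those properties therefore come out
together with properness and projectivity. We never contract a family of
curves, check a valuative criterion, or compute a cohomology group or an
intersection number on the moduli space.

The results we quote are listed in \S\ref{subsect:inputs}. They include the
classical theorem for $\ocM_g$ and $\ocM_{1,1}$, where weights play no
role, and we do not reprove it. For comparison, \cite{Has} quotes the
properness of $\ocM_{g,n}$ for all $n$, as well as the two results from
which Koll\'ar deduces the projectivity of $\oM_g$. Here the properness and
projectivity of the other spaces $\oM_{g,n}$ are part of the conclusion.

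The geometric descriptions we use are not new. Hassett derives all three
from his existence theorem (\cite{Has}, Remark 4.6, Proposition 5.4, and
Theorem 8.2), the last by way of Zariski's main theorem. The blow-up
description is studied further by Bayer and Manin \cite{BM} and by Ghosh and
Klingner \cite{GK}, who also take that theorem as given. The induction
through universal curves and the modification at a node are Knudsen's
\cite{Kn}, \cite{Kn2}. Blowing up first the base and then the family
is the method of Fulton and MacPherson \cite{FM}.
The closest constructions are in genus zero: those of Kapranov \cite{Kap},
of Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} for parametrized curves, and of Kiem and
Moon \cite{KiMo}, who identify successive blow-ups of a quotient of
$(\bP^1)^n$ with Hassett's spaces for equal weights. Our contribution is to
establish these descriptions without the existence theorem, in every genus
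and over $\bZ$, so that they prove it.

\section{The moduli problem}

Let $g,n\ge 0$ and write $[n]=\{1,\ldots,n\}$. {\em Weight data} in genus
$g$ is a sequence $\cA=(a_1,\ldots,a_n)$ of rational numbers in $(0,1]$ with
$2g-2+\sum a_i>0$. For $I\subset [n]$ put $a_I=\sum_{i\in I}a_i$. We call
$I$ {\em light} if $a_I\le 1$ and {\em heavy} otherwise.

By a {\em nodal family} of genus $g$ we mean a proper, flat, finitely
presented morphism $\pi:C\ra B$ with connected nodal geometric fibers of
arithmetic genus $g$. Following \cite{Has}, such a family, equipped with
sections $s_1,\ldots,s_n$ of its smooth locus, is {\em $\cA$-stable} when
\begin{enumerate}
\item no heavy set of sections has a point in common; and
\item $K_{\pi}+\sum a_is_i$ is ample over $B$.
\end{enumerate}
Let $\ocM_{g,\cA}$ be the fibered category of $\cA$-stable families of genus
$g$. Whatever the weights, the smooth curves with distinct marked points form
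a nonempty open part $\cM_{g,n}$ of it.

\begin{thm}[Hassett]\label{thm:main}
For any weight data $\cA$ in genus $g$, the category $\ocM_{g,\cA}$ is a
Deligne--Mumford stack. It is connected, it is smooth and proper over $\bZ$,
and its coarse moduli space is a projective scheme over $\bZ$.
\end{thm}
The proof occupies \S\ref{sect:construct}.

\subsection{Classical results}\label{subsect:inputs}

Apart from generalities on schemes and stacks, we use the following.

\begin{enumerate}
\item[(A)] Nodal families of genus $g$, with algebraic spaces allowed as total
spaces, form an algebraic stack $\fM_g$. It is smooth over $\bZ$, and its diagonal
is separated and of finite type. \'Etale locally on source and base, a nodal
family has the form $\Spec R[x,y]/(xy-t)\ra \Spec R$ near a node, with $t\in R$.
(See \cite{SP}, chapters {\em Moduli of Curves} and {\em Algebraic Curves}.)

\item[(B)] The stacks $\ocM_g$ for $g\ge 2$ and $\ocM_{1,1}$ are connected
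Deligne--Mumford stacks, proper over $\bZ$, with coarse spaces projective over
$\bZ$ (\cite{DM}, \cite{DR}, \cite{Kn}).

\item[(C)] Give the factors of $(\bP^1_{\bZ})^n$ positive rational weights, and
let $U$ be the open set of configurations in which no point carries more than
half of the total weight. Then $U$ has a categorical quotient by $\PGL_2$ in the
category of schemes, and this quotient is projective over $\bZ$.
(The set $U$ is the semistable locus: see \cite{GIT}, Ch.~3, and \cite{Th}, \S 6.
For quotients over $\bZ$ see \cite{Se}, Theorem 4.)

\item[(D)] A separated Deligne--Mumford stack $\cX$ of finite type over $\bZ$
has a coarse space $\cX\ra X$, compatible with \'etale base change on $X$.
\'Etale locally on $X$ it has the form $[\Spec R/G]\ra \Spec R^G$ with $G$ a
finite group (\cite{KeMo}; \cite{AV}, \S 2.2).

\item[(E)] (Zariski's main theorem \cite{SP}.) An algebraic space $W$ that is
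separated and quasi-finite over a noetherian scheme $V$ is a scheme. If moreover
$W$ and $V$ are integral, $V$ is normal, and $W\ra V$ is birational, then
$W\ra V$ is an open immersion.
\end{enumerate}

\section{Construction of the moduli space}\label{sect:construct}

Throughout, $k$ denotes an algebraically closed field of any characteristic.

\subsection{Preliminaries on stability}

Consider a connected nodal curve $C$ of genus $g$ over $k$ with smooth marked
points $s_1,\ldots,s_n$. The {\em labels} of a point or of an irreducible
component are the indices $i$ for which $s_i$ lies there.
If a component $D$ has label set $I$ and meets the rest of $C$ in $\nu$ points,
then
$$\deg\Bigl(K_C+\sum a_is_i\Bigr)\Big|_D=2p_a(D)-2+\nu+a_I.$$
When $D=C$ this is positive by the definition of weight data. Otherwise it can
fail to be positive only if $D\simeq\bP^1$ and $\nu=1$ or $\nu=2$. We then call
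$D$ a {\em tail} or a {\em bridge}, respectively. So $\cA$-stability says:
\begin{enumerate}
\item[(S1)] the label set of every point is light;
\item[(S2)] the label set of every tail is heavy;
\item[(S3)] the label set of every bridge is nonempty.
\end{enumerate}

\begin{prop}\label{prop:algebraic}
The category $\ocM_{g,\cA}$ is an algebraic stack, smooth over $\bZ$, whose
diagonal is separated and of finite type. It depends on $\cA$ only through the
collection of heavy subsets of $[n]$.
\end{prop}

\pf Let $\fP_n$ be the $n$th fiber power over $\fM_g$ of the smooth locus of the
universal curve. It parametrizes nodal families with $n$ arbitrary sections of
the smooth locus. The map $\fP_n\ra\fM_g$ is representable, smooth, separated,
and of finite type, so by (A) the stack $\fP_n$ has the properties stated.
The first stability condition removes finitely many closed diagonals from
$\fP_n$. The second is open and can be tested on geometric fibers, and it forces
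the total space to be a scheme. Hence $\ocM_{g,\cA}$ is the open substack of
$\fP_n$ whose geometric points satisfy (S1)--(S3). $\square$

\subsection{Recognizing the moduli stack}\label{subsect:recognize}

\begin{prop}\label{prop:recognize}
Let $\cY$ be an integral Deligne--Mumford stack, proper over $\bZ$, and let
$f:\cY\ra\ocM_{g,\cA}$ be a morphism. Assume that
\begin{enumerate}
\item $f$ is an isomorphism over $\cM_{g,n}$;
\item $\cY(k)\ra\ocM_{g,\cA}(k)$ is an equivalence of groupoids for every $k$.
\end{enumerate}
Then $f$ is an isomorphism.
\end{prop}

\pf The automorphism group schemes of geometric points of $\cY$ are \'etale, and
$f$ is injective on their points, so $f$ is representable by algebraic spaces.
It is separated and of finite type, because this is true of $\cY$ over $\bZ$ and
of the diagonal of $\ocM_{g,\cA}$.

Take a smooth morphism $V\ra\ocM_{g,\cA}$ from a connected affine scheme, and
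let $W\ra V$ be the base change of $f$. Being smooth over $\bZ$, the scheme $V$
is normal and integral. The map $W\ra V$ is bijective on geometric points, hence
surjective and quasi-finite. Since $W$ is smooth over the integral stack $\cY$,
it is reduced and the preimage of $\cM_{g,n}$ is dense in it. This preimage maps
isomorphically to an open subset of $V$, so $W$ is integral and $W\ra V$ is
birational. By (E) it is a surjective open immersion. Such schemes $V$ cover
$\ocM_{g,\cA}$. $\square$

\

We always verify the second hypothesis in the same way. The stack $\cY$ comes
with a projection to a moduli stack $\cX$ constructed earlier. We give a
functor $c:\ocM_{g,\cA}(k)\ra\cX(k)$ such that $c\circ f$ is isomorphic to this
projection. It is then enough that $f$ induce an equivalence between the fibers
over each object $C$ of $\cX(k)$. Here the fiber of $c$ is the groupoid of
$\cA$-stable curves $C'$ equipped with an isomorphism $c(C')\simeq C$.
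The functor $c$ is needed only for individual curves.

Call $\cY\ra\cX$ {\em projective} if $\cY=\Proj_{\cX}\cS$ for a finitely
generated quasi-coherent graded algebra $\cS$ with $\cS_0=\cO_{\cX}$. Over a
noetherian stack, blow-ups are projective, and so are $\cA$-stable families.
The next statement is well known.

\begin{prop}\label{prop:coarse}
Let $\cX$ be a Deligne--Mumford stack, proper over $\bZ$, with coarse space
projective over $\bZ$. If $\cY\ra\cX$ is projective, then $\cY$ has the same
properties.
\end{prop}

\pf The morphism is representable and proper, so only the coarse space is at
issue. Write $\cY=\Proj_{\cX}\cS$ and let $q:\cX\ra X$ be the coarse space.
In a chart as in (D), the sheaf $\cS$ is a graded $R$-algebra $S$ with an action
of $G$, and $q_*\cS$ is $S^G$. By Noether's theorem $S^G$ is finitely generated
and $S$ is finite over it. So $\Proj\, S$ is covered by the invariant affine
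sets $\Spec S_{(h)}$, with $h\in S^G$ homogeneous of positive degree, and
$(S_{(h)})^G=(S^G)_{(h)}$. Thus the natural map $\cY\ra\Proj_X\,q_*\cS$ is
defined everywhere and is the coarse space of $\cY$. As $q_*\cS$ is finitely
generated, this scheme is projective over $X$, and hence over $\bZ$. $\square$

\subsection{Small weights}\label{subsect:small}

\begin{prop}\label{prop:genuszero}
Theorem \ref{thm:main} holds if $g=0$ and exactly one of any two complementary
subsets of $[n]$ is heavy.
\end{prop}

\pf A reducible curve of genus zero has at least two tails, and there are no two
disjoint heavy sets. So every $\cA$-stable family is smooth, and is \'etale
locally a product with $\bP^1$. The heavy sets are exactly those with more than
half of the total weight. Hence $\ocM_{0,\cA}=[U/\PGL_2]$ with $U$ as in (C);
in particular it is connected.

Since complementary sets cannot both be light, each configuration in $U$ contains
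three distinct points. Where three given sections are distinct, we may move them
to $0,1,\infty$ by a unique element of $\PGL_2$. This covers $[U/\PGL_2]$ by open
subschemes of $(\bP^1_{\bZ})^{n-3}$. The quotient stack is therefore a scheme.
It is then the categorical quotient of $U$, which is projective by (C). $\square$

\begin{prop}\label{prop:light}
Theorem \ref{thm:main} holds if $g\ge 1$ and $a_1+\ldots+a_n\le 1$.
\end{prop}

\pf All sets are light, so a curve is stable exactly when it has no tail and no
unmarked bridge. For $n=0$ the stack is $\ocM_g$, and for $g=n=1$ it is
$\ocM_{1,1}$; these cases are (B). In every other case
$\cB=(a_1,\ldots,a_{n-1})$ is weight data, and by induction the theorem holds for
$\cX=\ocM_{g,\cB}$. Let $\cY\ra\cX$ be the universal curve. We show that
$\cY\simeq\ocM_{g,\cA}$.

\smallskip
\noindent{\em The family.}
Regard $\cC=\cY\times_{\cX}\cY$ as a nodal family over its second factor. It has
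sections $s_1,\ldots,s_{n-1}$ and the diagonal $\Delta$. The stack $\cX$ is
integral, being connected and smooth over $\bZ$. So are $\cY$ and $\cC$, which are
flat over $\cX$ with geometrically integral generic fiber. Let $\cI$ be the ideal
of $\Delta$, let $\cJ=\mathcal{H}om(\cI,\cO_{\cC})$, viewed as a fractional
ideal, and let
$$\cC'=\Proj_{\cC}\bigoplus_{m\ge 0}\cJ^m$$
be its blow-up. This construction commutes with \'etale localization, and is
unchanged when $\cJ$ is multiplied by a nonzero rational function.

The map $\cC'\ra\cC$ is an isomorphism wherever $\cI$ is invertible. It remains
to examine the points where $\Delta$ passes through a node. Use the same chart
from (A) on both factors, with $R$ a domain; we have $t\ne 0$ because the generic
curve is smooth. The \'etale local models of $\cY$, $\cC$, and $\Delta$ are
$$\Lambda=R[x',y']/(x'y'-t),\qquad \Lambda[x,y]/(xy-x'y'),\qquad
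\cI=(x-x',\,y-y').$$
The ideal $(x-x')\cJ$ consists of the functions $h$ with $h(y-y')\in(x-x')$.
Modulo $x-x'$ the middle ring becomes $\Lambda[u]/(x'u)$, where $u=y-y'$, and
there the annihilator of $u$ is generated by $x'$. Therefore
$$(x-x')\cJ=(x,x').$$
The blow-up of this ideal has two charts, glued by $vw=1$:
\begin{align*}
&\Spec\Lambda[w,y]/(wy-y'), && x=wx',\\
&\Spec\Lambda[v,x]/(vx-x'), && y=vy'.
\end{align*}
Both are flat over $\Lambda$ with nodal fibers. Over $x'=y'=0$, the two branches
of the node are separated and joined by a bridge, which meets them at $w=0$ and
$w=\infty$. The proper transform of $\Delta$ is the section $w=1$, which lies in
the smooth locus. Call it $s_n$. The other sections avoid the nodes and lift
unchanged.

A $k$-point of $\cY$ is a $\cB$-stable curve $C$ with a point $p\in C$. If $p$ is
smooth, the fiber of $\cC'$ is $C$ with $s_n=p$. If $p$ is a node, the fiber is
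$C$ with a bridge inserted at $p$ and marked by $s_n$. Inserting a bridge does
not change the degree of the dualizing sheaf on the other components, so these
curves are $\cA$-stable. We obtain $f:\cY\ra\ocM_{g,\cA}$. It is an isomorphism
over $\cM_{g,n}$, which by definition is the complement of the sections in the
universal curve over $\cM_{g,n-1}$.

\smallskip
\noindent{\em Geometric points.}
Given an $\cA$-stable curve over $k$, forget $s_n$. If this leaves a bridge
unmarked, remove that bridge and join its two points of attachment into a node.
By the same remark on degrees the result is $\cB$-stable. This defines $c$, and
the map $\cC'\ra\cC$ identifies $c\circ f$ with the projection.
An object of the fiber of $c$ over $C$ is determined, up to unique isomorphism, by
the image of $s_n$ in $C$. Indeed, a $\bP^1$ with three distinct ordered points is
unique up to unique isomorphism. So $f$ identifies $C(k)$ with this fiber.

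Proposition \ref{prop:recognize} shows that $f$ is an isomorphism, and
Proposition \ref{prop:coarse} completes the induction. $\square$

\subsection{Crossing a wall}\label{subsect:wall}

\begin{prop}\label{prop:wall}
Let $\cA$ and $\cB$ be weight data in genus $g$ with $b_i\le a_i$ for all $i\in[n]$.
Suppose that exactly one set $I$ is light for $\cB$ and heavy for $\cA$, and that
Theorem \ref{thm:main} holds for $\cB$. Then $\ocM_{g,\cA}$ is the blow-up of
$\ocM_{g,\cB}$ along the locus where the sections indexed by $I$ all coincide,
and Theorem \ref{thm:main} holds for $\cA$.
\end{prop}

\pf Renumber so that $I=\{1,\ldots,r\}$; here $r\ge 2$ because $a_1\le 1$.
Since $I$ is the only set on which $\cA$ and $\cB$ disagree,
\begin{equation}\label{eqn:sets}
\begin{array}{l}
\text{sets properly contained in $I$ are light for both,}\\
\text{sets properly containing $I$ are heavy for both.}
\end{array}
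\end{equation}
Put $\cX=\ocM_{g,\cB}$ and let $\cZ\subset\cX$ be the closed substack
$s_1=\ldots=s_r$. Let $\cY\ra\cX$ be its blow-up, with exceptional divisor $E$.
As $\cX$ is integral and $\cZ$ misses $\cM_{g,n}$, the stack $\cY$ is integral.

The substack $\cZ$ is open in a diagonal $\fP_{n-r+1}\subset\fP_n$, so it is smooth
over $\bZ$ and of codimension $r-1$. Work \'etale locally near a point of $\cZ$,
and choose a local equation $z$ for $s_1$ in the universal curve. Then $z$ is an
\'etale coordinate on the curve near $s_1$, and the $r-1$ functions $z_i=z(s_i)$,
$2\le i\le r$, generate the ideal of $\cZ$. They therefore give a basis of its
conormal bundle. On $\cY$ write $z_i=eu_i$, where $e$ is a local equation for $E$.
The fiber of $\cY$ over a $k$-point of $\cZ$ is $\bP^{r-2}$, with homogeneous
coordinates $(u_2:\ldots:u_r)$.

\smallskip
\noindent{\em The family.}
Let $\cC\ra\cY$ be the pull-back of the universal curve, and let $\cC'$ be the
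blow-up of $\cC$ along $s_1(E)$. The center has ideal $(z,e)$. Near it, $\cC'$ is
thus an \'etale base change of the blow-up of $\bA^1_{\cY}$ along $(z,e)$, which has
the two charts
$$\bA^1_{\cY}\ \text{ with coordinate } w=z/e,\qquad
\{vz=e\}\subset\bA^2_{\cY},$$
glued by $vw=1$. Hence $\cC'\ra\cY$ is a nodal family. Away from $E$ it equals
$\cC$. Over $E$, each fiber acquires a tail with coordinate $w$, whose point
$w=\infty$ is attached at the former position of $s_1$. The proper transforms of
$s_1,\ldots,s_r$ are the sections
\begin{equation}\label{eqn:positions}
w=0,\quad w=u_2,\quad\ldots,\quad w=u_r
\end{equation}
of the smooth locus. By (\ref{eqn:sets}) the other sections miss the center, so
they lift unchanged.

The fibers of $\cC'$ are $\cA$-stable. Away from $E$ this is immediate from
(S1)--(S3), since no point has label set $I$. Over $E$ the $u_i$ do not all vanish,
so the label set of any point of the new tail is properly contained in $I$. This
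gives (S1). For ampleness, compare $K+\sum a_is_i$ on the new curve with
$K+\sum b_is_i$ on the old one. The degree on the new tail is $a_I-1>0$. On the
component to which it is attached, the degree goes up by at least $1-b_I\ge 0$.
On the remaining components it does not go down. We obtain
$f:\cY\ra\ocM_{g,\cA}$, which is the identity over $\cM_{g,n}$.

\smallskip
\noindent{\em Geometric points.}
Let $C'$ be an $\cA$-stable curve over $k$. If it has no tail with label set $I$,
then it is $\cB$-stable by (S1)--(S3), and we put $c(C')=C'$. Otherwise, form
$c(C')$ by deleting that tail and placing $s_1,\ldots,s_r$ at its point of
attachment. This curve satisfies (S1) for $\cB$. Conditions (S2) and (S3) need to
be checked only on the component $D$ that receives these points, and (S3) is clear
there. If $D$ is now a tail, then it was a bridge of $C'$ and already had a label.
Its label set now properly contains $I$, and is heavy by (\ref{eqn:sets}).
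Thus $c(C')$ is $\cB$-stable. The map $\cC'\ra\cC$ identifies $c\circ f$ with the
projection $\cY(k)\ra\cX(k)$.

Over a curve $C$ outside $\cZ$, the fibers of $c$ and of the projection are both
single points. A curve $C$ in $\cZ$ is not itself $\cA$-stable, so the fiber of $c$
consists of curves obtained by attaching a tail with label set $I$ at $s_1$.
Such a tail has a coordinate, unique up to a scalar, in which the node is $\infty$
and $s_1$ is $0$. The positions of $s_2,\ldots,s_r$ form a vector in $k^{r-1}$,
which is nonzero because $I$ is heavy for $\cA$. So the objects of the fiber have
no nontrivial automorphisms, and are classified by $\bP^{r-2}(k)$.
By (\ref{eqn:positions}), the map induced by $f$ on the fibers is the identity of
$\bP^{r-2}(k)$.

Proposition \ref{prop:recognize} shows that $f$ is an isomorphism, and
Proposition \ref{prop:coarse} gives the last assertion. $\square$

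\subsection{Proof of Theorem \ref{thm:main}}

Decreasing the weights slightly keeps light sets light and heavy sets heavy, and
preserves the inequality $2g-2+a_{[n]}>0$. By Proposition \ref{prop:algebraic} it
does not change the stack (cf.\ \cite{Has}, Proposition 5.3). Avoiding finitely many
hyperplanes, we may therefore assume that the $2^n$ sums $a_I$ are distinct.

Set $\lambda_0=0$ if $g\ge 1$ and $\lambda_0=2/a_{[n]}$ if $g=0$. Then $\lambda\cA$
is weight data for every rational $\lambda\in(\lambda_0,1]$, and a nonempty set $I$
is heavy for $\lambda\cA$ exactly when $\lambda>1/a_I$.

Take $\lambda$ just above $\lambda_0$. If $g\ge 1$, the total weight is at most one,
and the theorem holds for $\lambda\cA$ by Proposition \ref{prop:light}. If $g=0$,
a set $I$ is heavy exactly when $a_I\ge a_{[n]\setminus I}$. Equality never occurs,
so the theorem holds for $\lambda\cA$ by Proposition \ref{prop:genuszero}.

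Now increase $\lambda$ to $1$. The finitely many thresholds $1/a_I$ are distinct, so
the sets become heavy one at a time. Proposition \ref{prop:wall} carries the theorem
across each threshold, and hence proves it for $\cA$. $\square$

\begin{thebibliography}{KeMo}

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, Compactifying the space of stable
maps, {\em J. Amer. Math. Soc.} 15 (2002), 27--75.

\bibitem[BM]{BM} A. Bayer and Yu. I. Manin, Stability conditions, wall-crossing and
weighted Gromov--Witten invariants, arXiv:math/0607580.

\bibitem[DM]{DM} P. Deligne and D. Mumford, The irreducibility of the space of
curves of given genus, {\em Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes
elliptiques, in {\em Modular functions of one variable II}, Lecture Notes in
Math. 349, Springer, 1973, 143--316.

\bibitem[Fe]{Fe} M. Fedorchuk, Moduli of weighted stable curves and log canonical
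models of $\ocM_{g,n}$, arXiv:1004.4938.

\bibitem[FM]{FM} W. Fulton and R. MacPherson, A compactification of configuration
spaces, {\em Ann. of Math.} 139 (1994), 183--225.

\bibitem[GK]{GK} S. Ghosh and T. Klingner, Characterizing contractions and weighted
blowdowns, arXiv:2609.04023.

\bibitem[Has]{Has} B. Hassett, Moduli spaces of weighted pointed stable curves,
{\em Adv. Math.} 173 (2003), 316--352; arXiv:math/0205009.

\bibitem[Kap]{Kap} M. Kapranov, Chow quotients of Grassmannians I, in
{\em I. M. Gelfand Seminar}, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993,
29--110.

\bibitem[KeMo]{KeMo} S. Keel and S. Mori, Quotients by groupoids,
{\em Ann. of Math.} 145 (1997), 193--213.

\bibitem[KiMo]{KiMo} Y.-H. Kiem and H.-B. Moon, Moduli spaces of weighted pointed
stable rational curves via GIT, arXiv:1002.2461.

\bibitem[Kn]{Kn} F. Knudsen, The projectivity of the moduli space of stable curves
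II, III, {\em Math. Scand.} 52 (1983), 161--199, 200--212.

\bibitem[Kn2]{Kn2} F. Knudsen, A closer look at the stacks of stable pointed curves,
arXiv:1106.1588.

\bibitem[Ko]{Ko} J. Koll\'ar, Projectivity of complete moduli,
{\em J. Differential Geom.} 32 (1990), 235--268.

\bibitem[LW]{LW} J. Li and X. Wang, Hilbert--Mumford criterion for nodal curves,
arXiv:1108.1727.

\bibitem[GIT]{GIT} D. Mumford, J. Fogarty, and F. Kirwan, {\em Geometric invariant
theory}, third edition, Springer, 1994.

\bibitem[MM]{MM} A. Musta\c{t}\u{a} and M. A. Musta\c{t}\u{a}, Intermediate moduli
spaces of stable maps, {\em Invent. Math.} 167 (2007), 47--90.

\bibitem[Se]{Se} C. S. Seshadri, Geometric reductivity over arbitrary base,
{\em Adv. Math.} 26 (1977), 225--274.

\bibitem[Sm]{Sm} D. I. Smyth, Towards a classification of modular compactifications
of $\cM_{g,n}$, {\em Invent. Math.} 192 (2013), 459--503.

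\bibitem[SP]{SP} The Stacks Project Authors, {\em The Stacks Project},
\texttt{stacks.math.columbia.edu}.

\bibitem[Sw]{Sw} D. Swinarski, GIT stability of weighted pointed curves,
arXiv:0801.1288.

\bibitem[Th]{Th} M. Thaddeus, Geometric invariant theory and flips,
{\em J. Amer. Math. Soc.} 9 (1996), 691--723.

\end{thebibliography}

\end{document}
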